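\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\logCH}{\mathsf{logCH}}
\newcommand{\logR}{\mathsf{logR}}
\newcommand{\logS}{\mathsf{logS}}
\newcommand{\sPP}{\mathsf{sPP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\ft}{\mathfrak{t}}
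\newcommand{\bt}{{\bar\tau}}
\newcommand{\defend}{\hfill$\lozenge$}

\title{Logarithmic tautological rings via the relative diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Chow class on a logarithmic modification of a normal crossings pair can be recovered, by a universal formula, from its pushforwards to the strata of the pair. We prove this by applying the excision sequence to the relative diagonal. Short proofs of the three structure theorems of Pandharipande, Ranganathan, Schmitt and Spelier follow: the presentation of the log Chow ring of $\Mbar_{0,n}$, the reduction of log tautological relations to ordinary ones in every genus, and the generation of the log Chow ring of any pair by decorated log strata classes.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}
Blowing up boundary strata of the moduli space $\Mbar_{g,n}$ of stable curves creates new cycle classes. They are collected in the \emph{logarithmic Chow ring}\footnote{All Chow groups have rational coefficients, and the base field has characteristic $0$.}
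\[
\logCH^\star(\Mbar_{g,n})=\varinjlim \CH^\star(\mathcal M')\,,
\]
where $\mathcal M'$ runs over the nonsingular log modifications of $\Mbar_{g,n}$. Pandharipande, Ranganathan, Schmitt and Spelier \cite{PRSS} introduced a tautological subring $\logR^\star(\Mbar_{g,n})$, together with its analogue for every normal crossings pair. They proved three structure theorems, restated below as Theorems \ref{thm:genus0}, \ref{thm:relations} and \ref{thm:generators}.

The proofs in \cite{PRSS} pass to towers of blowups and follow the Chow rings of all strata up the tower. The purpose of this paper is to replace that induction by one identity, Theorem \ref{thm:inversion}, which treats any nonsingular log modification in a single step. We use the definitions of \cite{PRSS}, but none of the results proven there.

\subsection{Decorated log strata classes}
Let $X$ be a nonsingular connected Deligne--Mumford stack of finite type with a normal crossings divisor $D$. Fix an Artin fan
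\[
\ft:X\to\cA
\]
with cone stack $\Sigma$. As in \cite{PRSS}, the zero cone is assumed to have no nontrivial automorphisms. The map $\ft$ is smooth. Each cone $\sigma\in\Sigma$ has a star $\Sigma_\sigma$ and a \emph{monodromy torsor} $\iota_\sigma:P_\sigma\to X$, which is a nonsingular finite cover of the closure of the stratum of $\sigma$. For $\Mbar_{g,n}$ we take $\Sigma=\Sigma_{g,n}$, the moduli stack of tropical curves \cite{CCUW}. The cones are then indexed by stable graphs $\Gamma$, and the monodromy torsors are the gluing maps
\[
\iota_\Gamma:\Mbar_\Gamma=\prod_{v}\Mbar_{g(v),n(v)}\to\Mbar_{g,n}\,.
\]

We write $\PP^\star$ for piecewise polynomials, and $\sPP^\star$ for the \emph{strict} ones, which are polynomial on each cone. A piecewise polynomial $f$ on $\Sigma_\sigma$ is \emph{homological} if it vanishes on the boundary of the star. Such a function and a class $\gamma\in\CH^\star(P_\sigma)$ define a \emph{decorated log strata class}
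\[
[\sigma,f,\gamma]\in\logCH^\star(X,D)\,.
\]
The construction is given in Section \ref{sec:hpp}. The ring $\logR^\star(\Mbar_{g,n})$ is the span of the classes $[\Gamma,f,\gamma]$ with $\gamma$ tautological.

\subsection{Results in genus 0 and in higher genus}

\noindent$\bullet$ For distinct markings $i,j,k,l$, let $d_{ij|kl}\in\sPP^1(\Sigma_{0,n})$ be the total length of the edges of a tree which separate $\{i,j\}$ from $\{k,l\}$. Let $\mathsf{WDVV}$ be the set of all differences $d_{ij|kl}-d_{ik|jl}$.

\begin{theorem}[{\cite[Theorem 1]{PRSS}}]\label{thm:genus0}
For $n\geq3$, the natural map
\[
\R^\star(\Mbar_{0,n})\otimes_{\sPP^\star(\Sigma_{0,n})}\PP^\star(\Sigma_{0,n})\longrightarrow\logR^\star(\Mbar_{0,n})
\]
is an isomorphism. Moreover, $\logR^\star(\Mbar_{0,n})=\logCH^\star(\Mbar_{0,n})=\PP^\star(\Sigma_{0,n})/(\mathsf{WDVV})$.
\end{theorem}

The proof in \cite{PRSS} uses Kapranov's embedding of $\Mbar_{0,n}$ in a toric variety and the theory of tropical and wonderful compactifications. One can also pass from that embedding to the result through the comparison theorems of Gross \cite{Gross} and Schock \cite{Schock}. No embedding is needed here. The only input about $\Mbar_{0,n}$ is Keel's calculation \cite{Keel}.

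\medskip
\noindent$\bullet$ Let $\mathsf S_\Gamma=\bigotimes_v\mathsf S^\star_{g(v),n(v)}$ be the strata algebra of $\Mbar_\Gamma$ \cite[Appendix A]{GP}. The kernel $I_\Gamma$ of $\mathsf S_\Gamma\to\CH^\star(\Mbar_\Gamma)$ is the ideal of ordinary tautological relations.

\begin{theorem}[{\cite[Section 2.4]{PRSS}}]\label{thm:relations}
The ring $\logR^\star(\Mbar_{g,n})$ is determined by the ideals $I_\Gamma$, where $\Gamma$ runs over the stable graphs of genus $g$ with $n$ legs.
\end{theorem}

The proof yields a finite test. An expression in decorated log strata classes vanishes exactly when finitely many explicit elements of the algebras $\mathsf S_\Gamma$ lie in the ideals $I_\Gamma$. The statement concerns the true ideals. It is independent of Pixton's conjecture on their generators, to which a counterexample has been announced in \cite{OAI}.

\subsection{Arbitrary normal crossings pairs}
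The formal symbols $[\sigma,f,\gamma]$, with arbitrary $\gamma\in\CH^\star(P_\sigma)$, span the \emph{log strata algebra} $\logS^\star(X,D)$. Its product is recalled in Section \ref{sec:products}.

\begin{theorem}[{\cite[Theorem 2]{PRSS}}]\label{thm:generators}
The classes $[\sigma,f,\gamma]$ span $\logCH^\star(X,D)$, and $\logS^\star(X,D)\to\logCH^\star(X,D)$ is a surjective ring homomorphism.
\end{theorem}

Let $\Sigma'$ be a nonsingular subdivision of $\Sigma$, with log modification $\pi:X'\to X$. The \emph{carrier} $\bt\in\Sigma$ of a cone $\tau\in\Sigma'$ is the cone whose interior contains the interior of $\tau$. The monodromy torsor $P'_\tau$ of $\tau$ has two proper maps,
\[
X'\xleftarrow{\ \iota_\tau\ }P'_\tau\xrightarrow{\ s_\tau\ }P_\bt\,.
\]
We define the \emph{weights} of a class $\alpha\in\CH^\star(X')$ by
\[
\alpha_\tau=s_{\tau\star}\,\iota_\tau^\star\,\alpha\ \in\ \CH^\star(P_\bt)\,.
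\]
Sums over cones are always taken over representatives of the isomorphism classes.

\begin{theorem}[Inversion formula]\label{thm:inversion}
There exist homological piecewise polynomials $g_\tau$ on the stars $\Sigma_\bt$, strict with respect to $\Sigma'$ and depending only on $\Sigma'\to\Sigma$, for which
\begin{equation}\label{eq:inversion}
\alpha=\sum_{\tau\in\Sigma'}\,[\bt,g_\tau,\alpha_\tau]\qquad\text{for all }\alpha\in\CH^\star(X')\,.
\end{equation}
The formula holds with the same $g_\tau$ when $X$ is replaced by the Artin fan $\cA$.
\end{theorem}

\begin{example}
Let $X'$ be the blowup of the intersection $Z$ of two nonsingular components of $D$, with exceptional divisor $j:E\to X'$ and projection $p:E\to Z$. The formula can be taken to be
\[
\alpha=\pi^\star\pi_\star\alpha-j_\star p^\star\,(p_\star j^\star\alpha)\,.
\]
Here $g_\tau=1$ for the zero cone, $g_\tau=-\min(x,y)$ for the new ray, and $g_\tau=0$ otherwise.
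\end{example}

Formula \eqref{eq:inversion} provides generators, since every class appears on its left side. It also controls relations, since a class with vanishing weights must vanish. In genus $0$, we compare the formula on $\Mbar_{0,n}$ with the formula on its Artin fan.

The method has a long history. Ellingsrud and Str{\o}mme \cite{ES} obtained generators of a Chow ring from a decomposition of the diagonal. Fulton, MacPherson, Sottile and Sturmfels \cite{FMSS} used the diagonal to deduce Kronecker duality from the K\"unneth property, see also \cite{Totaro}. Their duality underlies the Minkowski weights of \cite{FS}. The closest precedent is the work of Carocci, Monin and Nabijou \cite{CMN}, who describe classes on a toric variety bundle by weights in the Chow groups of the base, defined just as above. A log modification is not such a bundle, because its fibers jump. The point added here is that the argument survives if each weight is taken on the stratum of the carrier.

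Section \ref{sec:curves} deduces Theorems \ref{thm:genus0} and \ref{thm:relations} from the general results. These are proven in Sections \ref{sec:hpp} and \ref{sec:general}, which do not depend on Section \ref{sec:curves}.

\section{The moduli spaces of curves}\label{sec:curves}

\subsection{The presentation in genus 0}
Let $X=\Mbar_{0,n}$ and $\Sigma=\Sigma_{0,n}$. Let $\cA'$ be the Artin fan of a nonsingular subdivision $\Sigma'$, and let $\cP_\Gamma\to\cA$ be the monodromy torsor of $\Gamma$ on the Artin fan. By Corollary \ref{cor:rules},
\[
\CH^\star(\cA)=\sPP^\star(\Sigma)\,,\qquad\CH^\star(\cA')=\sPP^\star(\Sigma')\,,\qquad\CH^\star(\cP_\Gamma)=\sPP^\star(\Sigma_\Gamma)\,.
\]
We will use two results of Keel \cite{Keel}:
\begin{enumerate}
\item[(K1)] The map $\ft^\star:\sPP^\star(\Sigma_{0,m})\to\CH^\star(\Mbar_{0,m})$ is surjective with kernel generated by $\mathsf{WDVV}$.\footnote{The ring $\sPP^\star(\Sigma_{0,m})$ is the polynomial ring on the boundary divisors modulo the products of disjoint divisors, so this is Keel's presentation.}
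\item[(K2)] The Chow ring of a product of spaces $\Mbar_{0,m}$ is the tensor product of their Chow rings.
\end{enumerate}

\begin{lemma}\label{lem:keel}
For every stable tree $\Gamma$, the map $\ft^\star:\sPP^\star(\Sigma_\Gamma)\to\CH^\star(\Mbar_\Gamma)$ is surjective. Its kernel is the ideal $J$ generated by the restrictions of the $\mathsf{WDVV}$ functions of $\Sigma$.
\end{lemma}

\begin{proof}
The ideal $J$ lies in the kernel by (K1). Since $\Sigma_\Gamma=\prod_v\Sigma_{0,n(v)}\times\mathbb R_{\geq0}^{E(\Gamma)}$, we have
\[
\sPP^\star(\Sigma_\Gamma)=C[\,\ell_e:e\in E(\Gamma)\,]\,,\qquad C=\bigotimes_v\sPP^\star(\Sigma_{0,n(v)})\,.
\]
Every branch of $\Gamma$ at a vertex contains a marking. Choosing $i,j,k,l$ in four different branches at $v$ shows that $J$ contains the $\mathsf{WDVV}$ functions of $\Sigma_{0,n(v)}$.

Next, let $e$ be an edge with ends $v$ and $v'$. Choose $i,j$ in two different branches at $v$, and $k,l$ in two different branches at $v'$, none of them passing through $e$. On $\Sigma_\Gamma$ we have $d_{ik|jl}=0$ and $d_{ij|kl}\in\ell_e+C$. Hence $\ell_e$ is congruent modulo $J$ to an element of $C$.

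The first map in the sequence
\[
\bigotimes_v\sPP^\star(\Sigma_{0,n(v)})/(\mathsf{WDVV})\longrightarrow\sPP^\star(\Sigma_\Gamma)/J\longrightarrow\CH^\star(\Mbar_\Gamma)
\]
is therefore defined and surjective. The composition is bijective by (K1) and (K2), so both maps are bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus0}]
We show that $\ft^\star:\sPP^\star(\Sigma')\to\CH^\star(X')$ is surjective with kernel $(\mathsf{WDVV})$. Consider the maps
\[
r_\tau:\CH^\star(\cP_\bt)\to\CH^\star(\cA')\,,\qquad r_\tau(h)=[\bt,g_\tau,h]\,.
\]
They are $\sPP^\star(\Sigma)$-linear by the projection formula. They satisfy $\ft^\star r_\tau(h)=[\bt,g_\tau,\ft^\star h]$ by flat base change.

Let $\alpha\in\CH^\star(X')$. By Lemma \ref{lem:keel}, we can write $\alpha_\tau=\ft^\star h_\tau$. The inversion formula on $X$ gives $\alpha=\ft^\star\sum_\tau r_\tau(h_\tau)$, which proves surjectivity.

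Let $\alpha\in\CH^\star(\cA')$ satisfy $\ft^\star\alpha=0$. Flat base change gives $\ft^\star(\alpha_\tau)=(\ft^\star\alpha)_\tau=0$. By Lemma \ref{lem:keel}, we can write $\alpha_\tau=\sum_{w\in\mathsf{WDVV}}w\,h_{\tau,w}$. The inversion formula on $\cA$ gives
\[
\alpha=\sum_\tau r_\tau(\alpha_\tau)=\sum_{w\in\mathsf{WDVV}}w\sum_\tau r_\tau(h_{\tau,w})\ \in\ (\mathsf{WDVV})\,.
\]
Conversely, $(\mathsf{WDVV})$ lies in the kernel by (K1).

Passing to the limit over $\Sigma'$, we find $\logCH^\star(X)=\PP^\star(\Sigma)/(\mathsf{WDVV})$. By (K1), we have $\R^\star(X)=\sPP^\star(\Sigma)/(\mathsf{WDVV})$, so $\R^\star(X)\otimes_{\sPP^\star(\Sigma)}\PP^\star(\Sigma)$ maps isomorphically onto $\logCH^\star(X)$. The image of $\gamma\otimes f$ is the tautological class $[0,f,\gamma]$. Hence $\logR^\star(X)=\logCH^\star(X)$.
\end{proof}

\subsection{Relations in higher genus}

\begin{proof}[Proof of Theorem \ref{thm:relations}]
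The ring $\logR^\star(\Mbar_{g,n})$ is spanned by the images of the symbols $[\Gamma,f,\gamma]$ with $\gamma\in\mathsf S_\Gamma$. Their products are given by the combinatorial rule \eqref{eq:product}. It remains to decide when a finite linear combination $\xi$ of symbols maps to zero.

Choose a nonsingular subdivision $\Sigma'$ for which all functions occurring in $\xi$ are strict. Then $\xi$ defines a class $\alpha\in\CH^\star(X')$, and $\CH^\star(X')$ injects into $\logCH^\star(\Mbar_{g,n})$. By Theorem \ref{thm:inversion}, $\alpha=0$ if and only if all weights $\alpha_\tau$ vanish.

Formula \eqref{eq:weights} expresses $\alpha_\tau$ through the decorations $\gamma$, classes of strict piecewise polynomials, products, and pullbacks and pushforwards along gluing maps. The last three operations have explicit lifts to the strata algebras \cite[Appendix A]{GP}. By Remark \ref{rem:explicit}, the class of a strict piecewise polynomial is an explicit sum of strata decorated by polynomials in the normal classes $-\psi_h-\psi_{h'}$ of the edges $(h,h')$. So \eqref{eq:weights} defines an element $w_\tau(\xi)\in\mathsf S_{\Gamma_\tau}$ lifting $\alpha_\tau$, where $\Gamma_\tau$ is the graph of $\bt$. No knowledge of relations is needed to compute it. We conclude that
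\[
\xi\text{ maps to }0\quad\Longleftrightarrow\quad w_\tau(\xi)\in I_{\Gamma_\tau}\ \text{ for all }\tau\in\Sigma'\,.\qedhere
\]
\end{proof}

\section{Homological piecewise polynomials}\label{sec:hpp}

This section fixes the definitions. Homological piecewise polynomials, monodromy torsors and decorated log strata classes are all taken from \cite{PRSS}. We describe them in toric charts, where the properties we need can be read off directly.

\subsection{Conventions}
All stacks are of finite type and have affine stabilizers. We use Kresch's Chow groups \cite{Kresch} with their standard operations and compatibilities: excision, homotopy invariance, flat pullback, refined Gysin pullback, refined products on nonsingular stacks, and representable proper pushforward \cite[Appendix B]{BS}. On a nonsingular equidimensional stack, evaluation on the fundamental class identifies the operational Chow ring with the Chow group \cite[Theorem C.6]{BS}.

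For a ray $\rho$ of a nonsingular fan, let $x_\rho$ be the piecewise linear function which is $1$ on the generator of $\rho$ and $0$ on the other rays. For a cone $\upsilon$, let $x_\upsilon$ be the product of the $x_\rho$ over the rays of $\upsilon$. We need two results of Brion, \cite[Section 5.4]{Brion97} and \cite[Theorem 2.3]{Brion96}:
\begin{enumerate}
\item[(B1)] The equivariant Chow ring of a nonsingular toric variety is the ring of strict piecewise polynomials on its fan. The orbit closure $V(\upsilon)$ has class $x_\upsilon$.
\item[(B2)] For a nonsingular subdivision of an orthant $\omega$, equivariant pushforward to the affine space of $\omega$ is given by $f\mapsto x_\omega\sum_\upsilon (f/x_\upsilon)|_\upsilon$. The sum is over the maximal cones $\upsilon$, and each term is viewed as a rational function on $\omega$.
\end{enumerate}

The cone stack $\Sigma$ is a finite category of orthants, in the sense of \cite{CCUW}. Every face of a cone is the image of an arrow. If $\varphi$ and $\psi$ are arrows with the same target, and the image of $\psi$ contains that of $\varphi$, then $\varphi$ factors uniquely through $\psi$. The Artin fan $\cA$ is glued from the \'etale charts $[\mathbb A^\omega/T_\omega]$ for $\omega\in\Sigma$.

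Nonsingular subdivisions are cofinal among all subdivisions \cite[Section 4]{MPS}, and we fix one, $\Sigma'$. Its Artin fan $\cA'$ is proper and representable over $\cA$, and $X'=X\times_\cA\cA'$. Over the chart of $\omega$, the stack $\cA'$ is $[Y_\omega/T_\omega]$, where $Y_\omega$ is the toric variety of the induced subdivision of $\omega$.

\subsection{Monodromy torsors}
For an arrow $\varphi:\sigma\to\omega$, let $V_\varphi\subset\mathbb A^\omega$ be the orbit closure of the face $\varphi\sigma$. Let $Y_\varphi\subset Y_\omega$ be the preimage of $V_\varphi$.

\begin{definition}
For $\sigma\in\Sigma$ and $\tau\in\Sigma'$, the stacks $\cP_\sigma$, $\cB_\sigma=\cA'\times_\cA\cP_\sigma$ and $\cP'_\tau$ are given over the chart of $\omega$ by
\[
\coprod_{\varphi:\sigma\to\omega}[V_\varphi/T_\omega]\,,\qquad
\coprod_{\varphi:\sigma\to\omega}[Y_\varphi/T_\omega]\,,\qquad
\coprod_{\psi:\bt\to\omega}[V(\psi\tau)/T_\omega]
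\]
respectively. The pieces glue by the unique factorization of arrows. The base changes of these stacks along $\ft$ are denoted by $P_\sigma$, $B_\sigma$ and $P'_\tau$.\defend
\end{definition}

Base changes of maps keep their names. The charts show the following properties.
\begin{enumerate}
\item[(i)] The stacks $\cP_\sigma$ and $\cP'_\tau$ are nonsingular. The maps $\iota_\sigma:\cP_\sigma\to\cA$, $\iota_\tau:\cP'_\tau\to\cA'$ and $b_\sigma:\cB_\sigma\to\cA'$ are finite, and the projection $q_\sigma:\cB_\sigma\to\cP_\sigma$ is proper and representable. An arrow $\varphi:\sigma\to\sigma_1$ induces finite maps $\iota_\varphi:\cP_{\sigma_1}\to\cP_\sigma$ and $b_\varphi:\cB_{\sigma_1}\to\cB_\sigma$.
\item[(ii)] Since $V(\psi\tau)\subset Y_\psi$, the stack $\cP'_\tau$ is closed in $\cB_\bt$. The restriction $s_\tau:\cP'_\tau\to\cP_\bt$ of $q_\bt$ is a proper representable map of nonsingular stacks. In particular, it has a refined Gysin pullback $s_\tau^!$.
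\item[(iii)] The image of $\iota_\tau$ is the closure of the stratum $\cS_\tau\subset\cA'$. The preimage of $\cS_\tau$ is the open point $BT_\tau\subset\cP'_\tau$, which is finite \'etale over $\cS_\tau$. Over the open point $BT_\bt\subset\cP_\bt$, the map $s_\tau$ restricts on it to
\[
BT_\tau=[O(\tau)/T_\bt]\longrightarrow BT_\bt\,,
\]
where $O(\tau)\subset Y_\bt$ is the orbit of $\tau$. This map is a torsor under the split torus $T_\bt/T_\tau$.
\end{enumerate}

\subsection{Definitions}

\begin{definition}
An element of $\sPP^\star(\Sigma'_\sigma)$ is a family $f=(f_\varphi)$ indexed by the arrows $\varphi:\sigma\to\omega$ of $\Sigma$. Here $f_\varphi$ is a strict piecewise polynomial on the subdivision of $\omega$, and $f_{\psi\varphi}\circ\psi=f_\varphi$ for every arrow $\psi$ out of $\omega$. The family is \emph{homological} if each $f_\varphi$ vanishes on the faces of $\omega$ which do not contain $\varphi\sigma$. The homological families form $\sPP_\star(\Sigma'_\sigma)$, and their union over all $\Sigma'$ is $\PP_\star(\Sigma_\sigma)$.\defend
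\end{definition}

Let $\beta\in\CH_\star(\cB_\sigma)$. Pull $\beta$ back to $[Y_\varphi/T_\omega]$ and push the result forward to $[Y_\omega/T_\omega]$. By (B1), we obtain a function $F(\beta)_\varphi$. It vanishes on every face not containing $\varphi\sigma$, because the open subset of $Y_\omega$ defined by such a face misses $Y_\varphi$.

The next result is proven in \cite[Section 3.4]{PRSS} using higher Chow groups. A triangular basis suffices.

\begin{proposition}\label{prop:psi}
The map $F:\CH_\star(\cB_\sigma)\to\sPP_\star(\Sigma'_\sigma)$ is bijective.
\end{proposition}

\begin{proof}
Call a pair $c=(\tau,\varphi)$ with $\tau\in\Sigma'$ and $\varphi:\sigma\to\bt$ a \emph{cell} of dimension $\dim\tau$. Isomorphism classes of cells index the strata of $\cB_\sigma$. Let $G_c$ be the group of automorphisms of $\bt$ which preserve $\tau$ and fix $\varphi$. The inclusions $V(\psi\tau)\subset Y_{\psi\varphi}$ define a finite map $j_c:\cP'_\tau\to\cB_\sigma$ onto the closure of the stratum of $c$. Over the stratum itself, $j_c$ is a $G_c$-torsor with total space $BT_\tau$.

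A polynomial $p\in\Q[\tau]$ defines a class on $\cP'_\tau$, by substituting the Chern classes of the normal line bundles indexed by the rays of $\tau$. These classes restrict bijectively to $\CH^\star(BT_\tau)$. By excision, the map
\begin{equation}\label{eq:cells}
\bigoplus_c\Q[\tau]^{G_c}\longrightarrow\CH_\star(\cB_\sigma)\,,\qquad(p_c)\mapsto\sum_cj_{c\star}p_c
\end{equation}
is surjective. It is therefore enough to show that its composition with $F$ is bijective.

For an arrow $\chi:\sigma\to\omega$, we have by (B1)
\[
F(j_{c\star}p)_\chi=\sum_{\psi:\bt\to\omega,\ \psi\varphi=\chi}x_{\psi\tau}\cdot p\big((x_{\psi\rho})_{\rho\subset\tau}\big)\,.
\]
For invariant $p$, this function equals $|G_c|\,x_\tau p$ on $c$. It vanishes on every cell of dimension at most $\dim\tau$ which is not isomorphic to $c$. A nonzero element $(p_c)$ thus has nonzero image, as we see on a cell of least dimension with $p_c\neq0$.

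Conversely, suppose a homological function $f$ vanishes on all cells of dimension less than $d$, and let $c=(\tau,\varphi)$ have dimension $d$. Each proper face of $\tau$ is a cell or lies in the boundary, so $f$ vanishes on it. Hence $f|_c=x_\tau p$ with $p$ invariant under $G_c$. By subtracting images of \eqref{eq:cells}, we can make $f$ vanish on all cells of dimension $d$ as well. After finitely many steps $f$ vanishes on all cells, and so $f=0$.
\end{proof}

Let $\Psi=F^{-1}$. This is the map $\Psi$ of \cite{PRSS}: there, $\Psi(f)$ is characterized by pushing forward to the class of $f$ on the Artin fan of the subdivided star, and the stacks $[Y_\omega/T_\omega]$ are the charts of that Artin fan.

\begin{corollary}\label{cor:rules}
Let $f\in\sPP_\star(\Sigma'_\sigma)$.
\begin{enumerate}
\item[(a)] For $\sigma=0$, the map $\Psi$ is a ring isomorphism $\sPP^\star(\Sigma')\cong\CH^\star(\cA')$, as in \cite[Theorem 14]{MPS}.
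\item[(b)] Restriction to the charts is a ring isomorphism $\CH^\star(\cP_\sigma)\cong\sPP^\star(\Sigma_\sigma)$. Its inverse $\Phi_\sigma$ satisfies $\Phi_\sigma(h)\cap\Psi(f)=\Psi(hf)$.
\item[(c)] We have $q_{\sigma\star}\Psi(f)=\Phi_\sigma(\int f)$, where $(\int f)_\varphi=(x_\omega/x_{\varphi\sigma})\sum_\upsilon(f_\varphi/x_\upsilon)|_\upsilon$ in the notation of (B2).
\item[(d)] We have $[\cP'_\tau]=\Psi(f_\tau)$ in $\CH_\star(\cB_\bt)$, where $(f_\tau)_\psi=x_{\psi\tau}$.
\item[(e)] The map $\Psi$ commutes with Gysin pullback to any nonsingular refinement of $\Sigma'$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the isomorphism in (b), apply Proposition \ref{prop:psi} with $\Sigma'=\Sigma$. Pushforward from $V_\varphi$ to $\mathbb A^\omega$ is multiplication by $x_{\varphi\sigma}$, and a polynomial on $\omega$ satisfies the homological condition exactly when $x_{\varphi\sigma}$ divides it. The remaining identities can be checked after applying $F$. They then follow from (B1), (B2), and the compatibility of pushforward with cap products and Gysin pullback.
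\end{proof}

\begin{remark}\label{rem:explicit}
The proof of Proposition \ref{prop:psi} is constructive. For $\Sigma'=\Sigma$, it writes $\Phi_\sigma(h)$ as an explicit sum of classes $\iota_{\varphi\star}p$, with $p$ a polynomial in Chern classes of normal line bundles.
\end{remark}

\begin{definition}
For $f\in\sPP_\star(\Sigma'_\sigma)$ and $\gamma\in\CH^\star(P_\sigma)$, the \emph{decorated log strata class} is
\[
[\sigma,f,\gamma]=b_{\sigma\star}\big(\gamma\cap\ft^\star\Psi(f)\big)\in\CH^\star(X')\,.
\]
By Corollary \ref{cor:rules}(e), its image in $\logCH^\star(X,D)$ is independent of $\Sigma'$. The definition also applies with $X=\cA$ and $\ft$ the identity.\defend
\end{definition}

\section{The log Chow ring of a normal crossings pair}\label{sec:general}

\subsection{Generators after base change}
Property (iii) says that each stratum of $\cA'$ is, up to finite covers, a torus torsor over a stratum of $\cA$. This remains true after any base change, which is the reason for the following result.

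\begin{lemma}\label{lem:span}
For every morphism $Z\to\cA$, the map
\[
\bigoplus_{\tau\in\Sigma'}\CH_\star(Z\times_\cA\cP_\bt)\longrightarrow\CH_\star(Z\times_\cA\cA')\,,\qquad(\beta_\tau)\mapsto\sum_\tau(1\times\iota_\tau)_\star\,s_\tau^!\,\beta_\tau
\]
is surjective.
\end{lemma}

\begin{proof}
List the cones $\tau_1,\ldots,\tau_N$ of $\Sigma'$ in order of increasing dimension. The union of the strata $\cS_{\tau_i}$ with $i\geq m$ is closed in $\cA'$. Let $Z_m\subset Z\times_\cA\cA'$ be its preimage. For $\tau=\tau_m$, the map $1\times\iota_\tau$ lands in $Z_m$, and the sequence
\[
\CH_\star(Z_{m+1})\to\CH_\star(Z_m)\to\CH_\star(Z\times_\cA\cS_\tau)\to0
\]
is exact. By descending induction on $m$, it suffices to show that the classes $(1\times\iota_\tau)_\star s_\tau^!\beta$ restrict onto $\CH_\star(Z\times_\cA\cS_\tau)$.

By (iii), the restriction is the image of $\beta$ under the composition
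\[
\CH_\star(Z\times_\cA\cP_\bt)\to\CH_\star(Z\times_\cA BT_\bt)\to\CH_\star(Z\times_\cA BT_\tau)\to\CH_\star(Z\times_\cA\cS_\tau)\,.
\]
The first map is restriction to an open substack. The second is pullback to a torsor under a split torus, which is an open substack of a vector bundle. The third is pushforward along a finite \'etale surjection. All three are surjective.
\end{proof}

\subsection{The relative diagonal}

\begin{proof}[Proof of Theorem \ref{thm:inversion}]
The diagonal $\delta:\cA'\to\cA'\times_\cA\cA'$ is a closed embedding. By Lemma \ref{lem:span} for $Z=\cA'$, there are classes $\beta_\tau\in\CH_\star(\cA'\times_\cA\cP_\bt)=\CH_\star(\cB_\bt)$ with
\[
\delta_\star[\cA']=\sum_\tau(1\times\iota_\tau)_\star\,s_\tau^!\,\beta_\tau\,.
\]
Set $g_\tau=F(\beta_\tau)$, so that $\beta_\tau=\Psi(g_\tau)$. Now let $X$ be either the given stack or $\cA$. Flat pullback along $\ft$ yields
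\begin{equation}\label{eq:diagonal}
\delta_\star[X']=\sum_\tau(1\times\iota_\tau)_\star\,s_\tau^!\,\ft^\star\beta_\tau\quad\text{in }\CH_\star(X'\times_XX')\,.
\end{equation}

Cap both sides of \eqref{eq:diagonal} with the pullback of $\alpha$ from the second factor, and push forward to the first factor. The left side becomes $\alpha$. To compute the right side, consider the fiber square
\[
\begin{tikzcd}
X'\times_XP'_\tau\arrow[r,"u"]\arrow[d]&B_\bt\arrow[d,"q_\bt"]\\
P'_\tau\arrow[r,"s_\tau"]&P_\bt\,.
\end{tikzcd}
\]
The term of $\tau$ becomes $b_{\bt\star}\,u_\star\big(\iota_\tau^\star\alpha\cap s_\tau^!\,\ft^\star\beta_\tau\big)$. The rule
\[
\beta\mapsto u_\star\big(\iota_\tau^\star\alpha\cap s_\tau^!\beta\big)
\]
makes sense for cycles on any stack over $P_\bt$, and defines an operational class on $P_\bt$. Its value on $[P_\bt]$ is $s_{\tau\star}\iota_\tau^\star\alpha=\alpha_\tau$. Since $P_\bt$ is nonsingular, the operational class equals $\alpha_\tau$. The term of $\tau$ is therefore
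\[
b_{\bt\star}\big(\alpha_\tau\cap\ft^\star\Psi(g_\tau)\big)=[\bt,g_\tau,\alpha_\tau]\,.\qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{thm:genus0} needs only the classes $\beta_\tau$, not the functions $g_\tau$. Moreover, $\Sigma_{0,n}$ is a fan in the vector space spanned freely by its rays, so the identifications at the start of Section \ref{sec:curves} are instances of (B1). The genus $0$ theorem thus rests on Lemmas \ref{lem:keel} and \ref{lem:span} and the argument just given. Proposition \ref{prop:psi} and the next subsection are not required for it.
\end{remark}

\subsection{Products and weights}\label{sec:products}
For $\sigma_1,\sigma_2\in\Sigma$, a \emph{generic structure} is a diagram $e=(\sigma_1\xrightarrow{\varphi_1}\sigma\xleftarrow{\varphi_2}\sigma_2)$ in which the two images span $\sigma$. Let $\mathfrak G(\sigma_1,\sigma_2)$ be the set of their isomorphism classes. Given $f_i\in\sPP_\star(\Sigma'_{\sigma_i})$, define $f_1f_2$ on the star of $\sigma$ by
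\[
(f_1f_2)_\chi=(f_1)_{\chi\varphi_1}\cdot(f_2)_{\chi\varphi_2}\,.
\]
A face which does not contain $\chi\sigma$ fails to contain one of the faces $\chi\varphi_i\sigma_i$, so $f_1f_2$ is homological.

\begin{proposition}\label{prop:product}
With sums over $e\in\mathfrak G(\sigma_1,\sigma_2)$, we have\footnote{The formula in \cite{PRSS} is written without the factors $|\Aut(e)|$. They equal $1$ for $\Sigma_{g,n}$, and whenever the automorphism groups of $\Sigma$ act faithfully on the cones.}
\begin{equation}\label{eq:product}
[\sigma_1,f_1,\gamma_1]\cdot[\sigma_2,f_2,\gamma_2]=\sum_e\frac1{|\Aut(e)|}\,\big[\sigma,\,f_1f_2,\,\iota_{\varphi_1}^\star\gamma_1\cdot\iota_{\varphi_2}^\star\gamma_2\big]\,.
\end{equation}
If $\tau\in\Sigma'$ has carrier $\sigma_1$, the weight of $[\sigma_2,f_2,\gamma_2]$ at $\tau$ is
\begin{equation}\label{eq:weights}
[\sigma_2,f_2,\gamma_2]_\tau=\sum_e\frac1{|\Aut(e)|}\,\iota_{\varphi_1\star}\Big(\iota_{\varphi_2}^\star\gamma_2\cdot\ft^\star\Phi_\sigma\big(\textstyle\int f_\tau f_2\big)\Big)\,.
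\end{equation}
\end{proposition}

\begin{proof}
Two arrows $\sigma_1\to\omega\leftarrow\sigma_2$ factor through the face spanned by their images. They therefore determine a generic structure $e$ and an arrow $\chi:\sigma\to\omega$, unique up to the free action of $\Aut(e)$. Also, $Y_\chi=Y_{\chi\varphi_1}\cap Y_{\chi\varphi_2}$. Hence $\cB_{\sigma_1}\times_{\cA'}\cB_{\sigma_2}$ is a disjoint union of pieces indexed by $e$, and $\cB_\sigma$ is an $\Aut(e)$-torsor over the piece of $e$.

Since $\cA'$ is nonsingular, there is a refined product $\Psi(f_1)\cdot\Psi(f_2)$ on this fiber product. Its pullback to the chart $[Y_\chi/T_\omega]$ of $\cB_\sigma$ is the refined product in $Y_\omega$ of the corresponding classes on $Y_{\chi\varphi_1}$ and $Y_{\chi\varphi_2}$. By (B1), that product pushes forward to $(f_1f_2)_\chi$ on $Y_\omega$. By Proposition \ref{prop:psi}, the pullback of $\Psi(f_1)\cdot\Psi(f_2)$ to $\cB_\sigma$ is thus $\Psi(f_1f_2)$. So $\Psi(f_1)\cdot\Psi(f_2)$ is the sum over $e$ of the pushforwards of $\Psi(f_1f_2)/|\Aut(e)|$.

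Pull this identity back along $\ft$, cap with $\gamma_2$, and push forward to $B_{\sigma_1}$. We obtain
\[
[\sigma_2,f_2,\gamma_2]\cap\ft^\star\Psi(f_1)=\sum_e\frac1{|\Aut(e)|}\,b_{\varphi_1\star}\big(\iota_{\varphi_2}^\star\gamma_2\cap\ft^\star\Psi(f_1f_2)\big)\,.
\]
Capping with $\gamma_1$ and pushing forward to $X'$ gives \eqref{eq:product}. Taking $f_1=f_\tau$ and pushing forward to $P_{\sigma_1}$ gives \eqref{eq:weights}, by parts (c) and (d) of Corollary \ref{cor:rules}.
\end{proof}

\begin{definition}
The \emph{log strata algebra} is
\[
\logS^\star(X,D)=\bigoplus_{\sigma\in\Sigma}\PP_\star(\Sigma_\sigma)\otimes_{\sPP^\star(\Sigma_\sigma)}\CH^\star(P_\sigma)\,,
\]
where symbols related by an automorphism of $\sigma$ are identified. The product is defined by \eqref{eq:product}. It is associative, since both bracketings of a triple product give the weighted sum over generic triples of arrows.\defend
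\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:generators}]
By Lemma \ref{lem:span} for $Z=X$, the group $\CH^\star(X')$ is spanned by the classes $\iota_{\tau\star}s_\tau^\star\gamma$ with $\gamma\in\CH^\star(P_\bt)$. By Corollary \ref{cor:rules}(d),
\[
\iota_{\tau\star}s_\tau^\star\gamma=[\bt,f_\tau,\gamma]\,.
\]
Passing to the limit over $\Sigma'$ shows that the decorated log strata classes span $\logCH^\star(X,D)$. The map from $\logS^\star(X,D)$ is well defined by Corollary \ref{cor:rules}(b), and it is multiplicative by Proposition \ref{prop:product}.
\end{proof}

The relations among these generators are also determined. By Theorem \ref{thm:inversion}, a linear combination vanishes exactly when its weights do. By \eqref{eq:weights}, the weights depend only on the rings $\CH^\star(P_\sigma)$, the maps $\ft^\star\Phi_\sigma$, and the pullbacks and pushforwards along the maps $\iota_\varphi$.

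\end{document}
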